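\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The minimal condition number for phase retrieval]{The Minimal Condition Number for Phase Retrieval in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the smallest condition number $\beta_{m,d}$ for phase retrieval that a frame of $m$ vectors in $\R^d$ or $\C^d$ can achieve. It is known that $\beta_{m,d}$ decreases to an explicit constant $\beta_0$ as $m\to\infty$, but the rate was known only in $\R^2$. For both fields, all $d\ge2$ and all $m\ge C_0d$, we prove that
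\[
\beta_{m,d}-\beta_0\asymp\sqrt{\frac dm}\cdot\Big(m^{1/d}\,\frac{\log m}{\log d}\Big)^{-\Theta(1)} .
\]
This determines $\beta_{m,d}-\beta_0$ up to a constant factor when $m$ is polynomial in $d$, and up to a power of $\log m$ when $m\le e^d$. In particular, order $d/\eps^2$ measurements are necessary and sufficient for condition number $\beta_0+\eps$ whenever $1/\eps$ is polynomial in $d$. The previous lower bound had order $\eps^{-1/2}$. For fixed $d$ we locate the exponent of $m$ in an interval of length $1/(2d-2)$, and in $\C^2$ we obtain the exact order $m^{-3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setup}
Let $\HH\in\{\R,\C\}$, $d\ge2$ and $A=[a_1,\ldots,a_m]^*\in\HH^{m\times d}$. In phase retrieval one observes $|Ax|:=(|a_1^*x|,\ldots,|a_m^*x|)^T$ and wishes to find $x\in\HH^d$ up to a unimodular factor. Errors are therefore measured by $\dist(x,y):=\min_{c\in\HH,|c|=1}\|x-cy\|_2$. Let $L_A$ and $U_A$ be the best constants in
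\[
L_A\cdot\dist(x,y)\le\big\||Ax|-|Ay|\big\|_2\le U_A\cdot\dist(x,y),\qquad x,y\in\HH^d .
\]
The \emph{condition number} of $A$ is $\beta_A:=U_A/L_A$, with $\beta_A=+\infty$ if $L_A=0$. We study the \emph{minimal condition number}
\[
\beta_{m,d}:=\min_{A\in\HH^{m\times d}}\beta_A ,
\]
and we call $\{a_1,\ldots,a_m\}$ an \emph{optimal frame} if $A$ attains this minimum.

Xia, Xu and Xu \cite{XXX} proved that
\begin{equation}\label{beta0}
\beta_{m,d}\ge\beta_0:=\begin{cases}\sqrt{\pi/(\pi-2)}&\text{if }\HH=\R,\\ \sqrt{4/(4-\pi)}&\text{if }\HH=\C,\end{cases}
\end{equation}
and that a Gaussian matrix satisfies $\beta_A\le\beta_0+\eps$ with high probability once $m\ge Cd\,\eps^{-2}\log(1/\eps)$. For $\HH=\R$ they sharpened \eqref{beta0} to
\begin{equation}\label{planar}
\beta_{m,d}\ge\Big(1-\frac1{m\sin\frac\pi{2m}}\Big)^{-1/2}\ge\beta_0+\frac c{m^2}.
\end{equation}
Xu, Xu and Zhang \cite{XXZ} then identified optimal tight frames in $\R^2$ with the solutions of Reinhardt's perimeter problem for polygons. They deduced that, for $d=2$, the first inequality in \eqref{planar} is an equality whenever $m$ has an odd prime factor. Analogues of \eqref{beta0} for intensity measurements and for matrix sensing appear in \cite{PHH,SX}.

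Both \eqref{beta0} and \eqref{planar} are proved by restricting $A$ to a single plane, so they do not depend on $d$. For $d\ge3$ they leave $\beta_{m,d}-\beta_0$ anywhere between $m^{-2}$ and $\sqrt{d\log(m/d)/m}$ in the real case, and they give no positive lower bound on it in the complex case. Optimal frames for general $m$ and $d$ are the subject of \cite[Question II]{XXX}, and higher dimensions and the complex field are left open in \cite[Section 5]{XXZ}. We address the quantitative form of this problem.

\begin{question}\label{Q}
How does $\beta_{m,d}-\beta_0$ depend on $m$ and $d$? Equivalently, how many measurements does the best frame need in order to have condition number $\beta_0+\eps$?
\end{question}

\subsection{Our contribution}
Our main theorem answers Question \ref{Q} up to powers of the quantity
\[
\kappa=\kappa(m,d):=m^{1/d}\cdot\frac{\log m}{\log d}.
\]
Note that $1\le\kappa\le Ke^K$ if $d\le m\le d^K$, and that $\kappa\le4\log m$ if $m\le e^d$.

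\begin{theorem}\label{main}
There are absolute constants $c,C,C_0>0$ such that the following hold for $\HH\in\{\R,\C\}$ and every $d\ge2$.
\begin{enumerate}
\item[\rm(i)] If $m\ge d$, then $\displaystyle\beta_{m,d}-\beta_0\ge c\,\kappa^{-32}\sqrt{d/m}$.
\item[\rm(ii)] If $m\ge C_0d$, then $\displaystyle\beta_{m,d}-\beta_0\le C\,\kappa^{-1/84}\sqrt{d/m}$.
\end{enumerate}
In particular, for $C_0d\le m\le d^K$ we have
\[
c_K\sqrt{d/m}\le\beta_{m,d}-\beta_0\le C\sqrt{d/m},
\]
where $c_K>0$ depends only on $K$.
\end{theorem}

Let $m(d,\eps)$ be the least $m$ with $\beta_{m,d}\le\beta_0+\eps$. Part (ii) gives $m(d,\eps)\le Cd/\eps^2$ for $\eps\le1$. If also $\eps\ge d^{-K}$, then $\kappa(m(d,\eps),d)$ is bounded in terms of $K$, and part (i) yields the following.

\begin{corollary}\label{sample}
If $d^{-K}\le\eps\le1$, then $c_K\,d/\eps^2\le m(d,\eps)\le C\,d/\eps^2$.
\end{corollary}

\begin{remark}
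The bound \eqref{planar} gives only $m(d,\eps)\ge c\,\eps^{-1/2}$. Together with the injectivity requirement $m\ge2d-1$, it would still allow frames of a fixed redundancy $m/d$ whose condition numbers tend to $\beta_0$ as $d\to\infty$. Corollary \ref{sample} rules this out. Moreover, a Gaussian matrix typically has $\beta_A-\beta_0\asymp\sqrt{d/m}$ (Lemma \ref{gauss}). Hence careful design improves on a Gaussian frame by more than a constant factor precisely when $m$ is superpolynomial in $d$.
\end{remark}

We have not optimized the exponents of $\kappa$. When $d$ is fixed they affect the power of $m$, and our second theorem gives closer estimates in that regime.

\begin{theorem}\label{fixed}
Assume that $m\ge C_0d$.
\begin{enumerate}
\item[\rm(i)] If $\HH=\C$ and $d=2$, then $c\,m^{-3/2}\le\beta_{m,2}-\beta_0\le C\,m^{-3/2}$.
\item[\rm(ii)] Let $d\ge3$, $b=\dim_\R\HH$ and $n=b(d-1)$. Then
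\[
c_d\,m^{-\frac12-\frac{b+1}n}\le\beta_{m,d}-\beta_0\le C_d\,m^{-\frac12-\frac{b+2}{2n}}\sqrt{\log m}.
\]
\end{enumerate}
The lower bounds hold for all $m\ge d$.
\end{theorem}

Thus the rate $m^{-2}$ attained by optimal polygons occurs only in $\R^2$; see Table \ref{tab}.

\begin{table}[htb]
\centering
\caption{The decay exponent of $\beta_{m,d}-\beta_0$ in $m$, or an interval bounding it. The entry for $\R^2$ follows from \cite{XXX,XXZ}.}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c}
$d$&2&3&4&5&$\to\infty$\\\hline
$\R$&$2$&$[\frac54,\frac32]$&$[1,\frac76]$&$[\frac78,1]$&$\frac12$\\\hline
$\C$&$\frac32$&$[1,\frac54]$&$[\frac56,1]$&$[\frac34,\frac78]$&$\frac12$
\end{tabular}
\end{table}

\begin{remark}
A tight frame defines a measure on the sphere, and a small condition number bounds certain integrals of this measure from above only. The main step in our lower bounds converts this one-sided information into two-sided estimates, with constants independent of $d$. We do this in three-dimensional subspaces, since a plane cannot distinguish a disc from other bodies of constant width. A Bernstein-type inequality then supplies the factor $\sqrt d$ with no logarithmic loss.

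Several other ingredients are classical. We finish with Welch's bound \cite{Welch} for a high tensor power, a device also used by Alon \cite{Alon}. For fixed $d$, spherical harmonics were used by Bourgain, Lindenstrauss and Milman \cite{BLM} to bound two-sided approximation by zonotopes, and Wagner \cite{Wagner} proved $L^1$ bounds for potentials that are close to Theorem \ref{fixed}{\rm(i)}. The upper bounds in Theorem \ref{fixed} follow the random local cubature method of Bourgain and Lindenstrauss \cite{BL}; see also \cite{Li}. The reweighting in Section \ref{sec:upper} is a least-squares cubature, as in \cite{MN}.
\end{remark}

\section{Preliminaries}

\subsection{Notation}
Throughout, $b=\dim_\R\HH\in\{1,2\}$ and $n=b(d-1)$. The letters $c,C$ denote positive absolute constants that may change between lines, and $c_d,C_d$ may depend on $d$. We write $\|\cdot\|_2$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ for the Frobenius norm.

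Let $\Sp$ be the unit sphere of $\HH^d$, let $\sigma$ be its uniform probability measure, and let $\mathcal G_d$ be $O(d)$ or $U(d)$ according to the field. The $L^p$ norms on spheres and groups refer to the invariant probability measures. A standard Gaussian vector $g\in\HH^d$ is normalized by $\E gg^*=I$. Polar coordinates give
\[
\gamma_0:=d\int|u_1||u_2|\,d\sigma(u)=\E|g_1||g_2|,
\]
so $\gamma_0=2/\pi$ if $\HH=\R$ and $\gamma_0=\pi/4$ if $\HH=\C$. In both cases $\beta_0^{-2}=1-\gamma_0$.

\subsection{Condition numbers and isotropic measures}
We use the following known results.

\begin{theorem}\label{known}
Let $m\ge d$ and $A\in\HH^{m\times d}$.
\begin{enumerate}
\item[\rm(i)] {\rm\cite{AG,BW,BCMN}} $U_A=\|A\|_2$.
\item[\rm(ii)] {\rm\cite{AAFG}} $L_A^2$ is the minimum of $\||Ax|-t|Ay|\|_2^2/(1+t^2)$ over orthonormal pairs $x,y$ and $t\in[0,1]$.
\item[\rm(iii)] {\rm\cite[Lemmas 2.2 and 2.3]{XXZ}} The minimum $\beta_{m,d}$ is attained by a matrix with $A^*A=I$. Every matrix with $A^*A=I$ satisfies $\beta_A^{-2}=1-\max\sum_j|a_j^*x||a_j^*y|$, the maximum being over orthonormal pairs.
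\end{enumerate}
\end{theorem}

\begin{definition}
A probability measure $\mu$ on $\Sp$ is \emph{isotropic} if $\int uu^*\,d\mu=I/d$. Its \emph{excess} is
\[
\eps(\mu):=\max_{x,y\text{ orthonormal}}\ d\int|u^*x||u^*y|\,d(\mu-\sigma)(u).
\]
We write $\eps_{m,d}$ for the least excess of an isotropic measure supported on at most $m$ points.
\end{definition}

The measure $\sum_jw_j\delta_{u_j}$ is isotropic exactly when the vectors $a_j=\sqrt{dw_j}\,u_j$ satisfy $A^*A=I$. By Theorem \ref{known}(iii),
\begin{equation}\label{identity}
\eps_{m,d}=\beta_0^{-2}-\beta_{m,d}^{-2}.
\end{equation}

The next lemma is proved by standard arguments. Part (i) uses the averaging of \cite{XXX}, and an estimate similar to the upper bound in part (ii) is proved for matrix sensing in \cite{SX}.

\begin{lemma}\label{gauss}
\begin{enumerate}
\item[\rm(i)] If $A\neq0$ and $\lambda_{\min},\lambda_{\max}$ are the extreme eigenvalues of $A^*A$, then $1-\lambda_{\min}/\lambda_{\max}\le3(\beta_A-\beta_0)$.
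\item[\rm(ii)] If $m\ge C_0d$ and the $a_j$ are independent standard Gaussian vectors, then $c\sqrt{d/m}\le\beta_A-\beta_0\le C\sqrt{d/m}$ with probability at least $0.9$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Average $\frac12\||Ax|-|Ay|\|_2^2$ over the orthonormal bases of a plane containing an eigenvector for $\lambda_{\min}$. This gives $L_A^2\le\beta_0^{-2}(\lambda_{\max}+\lambda_{\min})/2$. Now use $\beta_0^2/\beta_A^2\ge1-2(\beta_A-\beta_0)/\beta_0$.

(ii) We have $\E\|m^{-1}A^*A-I\|_2\le C\sqrt{d/m}$ \cite{Ver}. Let $\xi_j$ be independent random signs. Symmetrization and the contraction principle \cite{Ver} give
\[
\E\sup_{x,y\in\Sp}\frac1m\sum_j\Big(|\operatorname{Re}a_j^*xy^*a_j|-\E|\operatorname{Re}a_j^*xy^*a_j|\Big)\le\frac2m\,\E\Big\|\sum_j\xi_ja_ja_j^*\Big\|_2\le C\sqrt{\frac dm}.
\]
In the complex case the real parts can be removed, because $|z|$ is $\pi/2$ times the mean of $|\operatorname{Re}(e^{i\theta}z)|$. So, with probability $0.95$, we have $\|m^{-1}A^*A-I\|_2\le\eta$ and $m^{-1}\sum_j|a_j^*x||a_j^*y|\le\gamma_0+\eta$ for all orthonormal pairs, where $\eta=C\sqrt{d/m}$. For large $C_0$, Theorem \ref{known} gives $\beta_A^2\le(1+\eta)/(1-\gamma_0-2\eta)$, which is the upper bound.

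Conditionally on $Ae_1$, the last $d-1$ entries of $A^*Ae_1$ are independent centered Gaussians of variance $\|Ae_1\|_2^2$. With probability $0.95$ they form a vector of norm at least $c\sqrt{md}$. This norm is at most $\lambda_{\max}-\lambda_{\min}$, so the lower bound follows from (i).
\end{proof}

In particular, $\beta_{m,d}$ is bounded for $m\ge C_0d$. Hence \eqref{identity} gives
\begin{equation}\label{reduce}
\beta_{m,d}-\beta_0\ge\eps_{m,d}\quad(m\ge d),\qquad\quad \beta_{m,d}-\beta_0\le C\eps_{m,d}\quad(m\ge C_0d),
\end{equation}
and it suffices to estimate $\eps_{m,d}$.

\subsection{Spherical harmonics}
We refer to \cite{DX} and \cite[Chapter 12]{Rudin} for the following facts. Call a real function on $\Sp$ \emph{invariant} if $f(cu)=f(u)$ whenever $|c|=1$. Let $\mathcal H_l$ be the space of invariant spherical harmonics of degree $2l$. On this space the negative Laplacian acts as $2l(2l+bd-2)$. For $d\ge3$ the spaces $\mathcal H_l$ are absolutely irreducible, pairwise inequivalent representations of $\mathcal G_d$, and $D_l:=\dim\mathcal H_l\le C_dl^{n-1}$ for $l\ge1$.

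The invariant polynomials of degree at most $2k$ form the space $\Pi_k=\mathcal H_0\oplus\cdots\oplus\mathcal H_k$. Its dimension is $\binom{d+2k-1}{2k}$ in the real case and $\binom{d+k-1}k^2$ in the complex case, so
\begin{equation}\label{dim}
c_dk^n\le\dim\Pi_k\le\min\{d^{2k},(k+1)^{2d}\}.
\end{equation}
For an orthonormal basis $(Y_i)$ of $\Pi_k$, the sum $\sum_iY_i^2$ is identically $\dim\Pi_k$. Consequently
\begin{equation}\label{nik}
\|f\|_{L^\infty}\le(\dim\Pi_k)^{1/2}\|f\|_{L^2},\qquad f\in\Pi_k .
\end{equation}

We write $f_l$ for the component of $f$ in $\mathcal H_l$. For a signed measure $\nu$, we define $\nu_l\in\mathcal H_l$ by $\int Y\,d\nu=\langle Y,\nu_l\rangle$ for $Y\in\mathcal H_l$. Finally, set
\[
\phi(u):=|u_1||u_2| .
\]

\begin{lemma}\label{schur}
Let $d\ge3$ and let $\nu$ be a finite signed measure on $\Sp$. For $R\in\mathcal G_d$ put $F(R)=\int\phi(R^*u)\,d\nu(u)$ and $F_l(R)=\int\phi_l(R^*u)\,d\nu(u)$. Then $F=\sum_lF_l$ is an orthogonal expansion in $L^2(\mathcal G_d)$, and
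\[
\|F_l\|_{L^2}^2=D_l^{-1}\|\phi_l\|_{L^2}^2\|\nu_l\|_{L^2}^2,\qquad\|\phi_l\|_{L^2}\|\nu_l\|_{L^2}\le D_l\|F\|_{L^1}.
\]
\end{lemma}

\begin{proof}
The series converges in $L^2$ by Minkowski's inequality. Since $F_l$ is a matrix coefficient of $\mathcal H_l$, Schur's relations give the orthogonality and the first formula. The second follows from $\|F_l\|_{L^2}^2=\langle F,F_l\rangle$ and $\|F_l\|_{L^\infty}\le\|\phi_l\|_{L^2}\|\nu_l\|_{L^2}$.
\end{proof}

For $d=2$ the component $\phi_l$ vanishes for all odd $l$. From dimension three on, no component is lost.

\begin{lemma}\label{coef}
If $d\ge3$, then $\|\phi_l\|_{L^2}\ge c_d\,l^{-(b+3)/2}$ for every $l\ge1$.
\end{lemma}

\begin{proof}
Under $\sigma$, the variable $s=|u_1|^2$ has density proportional to $w(s)=s^{b/2-1}(1-s)^{n/2-1}$. Let $J_l(s)=P_l^{(n/2-1,\,b/2-1)}(2s-1)$ be the corresponding Jacobi polynomial. Then $J_l(|u_1|^2)\in\mathcal H_l$ and $\int_0^1J_l^2w\asymp1/l$ \cite{Szego}. In this proof implied constants may depend on $d$. Rodrigues' formula gives
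\begin{equation}\label{rod}
\int_0^1s^aJ_l(s)w(s)\,ds=\binom al\,\mathrm B\Big(a+\frac b2,\ l+\frac n2\Big),\qquad a>0 .
\end{equation}
Let $Q_l$ be $J_l$ normalized in $L^2(w)$. For fixed nonintegral $a$, Stirling's formula and symmetry yield
\[
|\langle s^a,Q_l\rangle|\asymp l^{-2a-(b+1)/2},\qquad|\langle(1-s)^a,Q_l\rangle|\asymp l^{-2a-(n+1)/2}.
\]
The conditional mean of $\phi$ given $s$ is a positive multiple of $\sqrt{s(1-s)}$. With $\tau(s)=1-s/2-s^2/8$ we have
\[
\sqrt{s(1-s)}=\sqrt s\,\tau(s)+\sqrt{1-s}\,\tau(1-s)+r(s),\qquad r\in C^3[0,1],
\]
and $\langle r,Q_l\rangle=O(l^{-3})$ by Jackson's theorem. Since $n>b$, the term $\sqrt s$ dominates. This proves the lemma for large $l$.

It remains to show that $\phi_l\ne0$ for every $l$. By \eqref{rod} with $d=2$ and $a=1/2$, the function $|z_1|$ on the sphere of $\HH^2$ has a nonzero component $Y$ of degree $2l$. Extend $Y$ to a homogeneous harmonic polynomial on $\HH^2$. Then $Y(u_1,u_3)\in\mathcal H_l$, and polar coordinates in $(u_1,u_3)$ give
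\[
\int\phi(u)Y(u_1,u_3)\,d\sigma=\|Y\|_{L^2}^2\int|u_2|\,(|u_1|^2+|u_3|^2)^{l+1/2}\,d\sigma>0,
\]
where the norm of $Y$ is taken on the sphere of $\HH^2$.
\end{proof}

\section{Moments of well-conditioned frames: Proof of Theorem \ref{main}(i)}

In this section $\mu$ is an isotropic measure, $\nu=\mu-\sigma$ and $\eps=\eps(\mu)$. Set
\[
M_l:=\int(uu^*)^{\otimes l}\,d\nu(u).
\]
The following theorem bounds these moments by the excess. Its essential feature is the factor $\sqrt d$. We first use it to prove Theorem \ref{main}(i) and then give its proof.

\begin{theorem}\label{moment}
For $d\ge20$ and every even integer $q\ge2$,
\[
\sqrt d\,\|M_{q+1}\|_F\le Cq^8\eps+Cq^22^{-q}d^{-q/2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
For $d<20$, the bound \eqref{planar} and Theorem \ref{fixed} give $\beta_{m,d}-\beta_0\ge cm^{-1/2-4/d}$, which suffices. The proof of Theorem \ref{fixed} does not use the present section.

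Let $d\ge20$ and $\mu=\sum_{j=1}^mw_j\delta_{u_j}$. Put
\[
I_q:=\int|u_1|^{2q}\,d\sigma=\prod_{i=0}^{q-1}\frac{b+2i}{bd+2i},
\]
which decreases in $q$. Keeping only the diagonal terms gives Welch's bound
\begin{equation}\label{welch}
\|M_{q+1}\|_F^2=\sum_{i,j}w_iw_j|u_i^*u_j|^{2q+2}-I_{q+1}\ge\frac1m-I_q .
\end{equation}

We claim that $I_{q'}\le1/(2m)$ for some $q'\le C\kappa^4$. Write $\rho=\log m/\log d\ge1$. If $d\ge400\rho^2$, take $q'=\lceil4\rho\rceil$ and use $I_{q'}\le(2q'/d)^{q'}\le(2\sqrt d)^{-q'}$. If $d<400\rho^2$, use
\[
I_{q'}\le\exp\Big(-\sum_{i<q'}\frac n{bd+2i}\Big)\le\Big(1+\frac{q'}d\Big)^{-d/4}
\]
with $q'=\lceil d(2m)^{4/d}\rceil\le C\kappa^4$. This proves the claim.

Let $q$ be the least even integer that is at least $\max\{q',\rho,q_0\}$, where $q_0$ is a large absolute constant. Then $q\le C\kappa^4$ and $d^{-q/2}\le m^{-1/2}$. By \eqref{welch} and Theorem \ref{moment},
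\[
\sqrt{d/(2m)}\le Cq^8\eps+Cq^22^{-q}m^{-1/2}.
\]
By the choice of $q_0$, the last term is at most half of the left side. Hence $\eps\ge c\kappa^{-32}\sqrt{d/m}$, and \eqref{reduce} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{moment}}
We need three lemmas. The first turns the one-sided bound defining $\eps$ into a two-sided bound for smooth functions of three coordinates.

\begin{lemma}\label{twosided}
Let $f:\HH^3\to\R$ be smooth away from the origin, with $f(cz)=|c|^2f(z)$ for $c\in\HH$. If $W\in\HH^{d\times3}$ and $W^*W=I$, then
\[
d\,\Big|\int f(W^*u)\,d\nu(u)\Big|\le C\eps\,\|f\|_{C^8},
\]
where the $C^8$ norm is taken on the unit sphere of $\HH^3$.
\end{lemma}

\begin{proof}
Define a signed measure $\omega$ on the unit sphere of $\HH^3$ by
\[
\int h\,d\omega=d\int_{W^*u\neq0}\|W^*u\|_2^2\;h\Big(\frac{W^*u}{\|W^*u\|_2}\Big)\,d\nu(u).
\]
Its total mass is zero, because $\mu$ and $\sigma$ are both isotropic. For $R\in\mathcal G_3$ the vectors $WRe_1$ and $WRe_2$ are orthonormal, so
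\[
F(R):=\int\phi(R^*z)\,d\omega(z)=d\int|u^*WRe_1||u^*WRe_2|\,d\nu(u)\le\eps .
\]
The mean of $F$ is zero, and hence $\|F\|_{L^1}\le2\eps$. We apply Lemmas \ref{schur} and \ref{coef} in dimension three, where $D_l\le Cl^3$. They give $\|\omega_l\|_{L^2}\le C\eps\,l^{11/2}$ for $l\ge1$. Applying the Laplacian four times shows that $\|f_l\|_{L^2}\le Cl^{-8}\|f\|_{C^8}$. The lemma follows from $\int f\,d\omega=\sum_{l\ge1}\langle f_l,\omega_l\rangle$.
\end{proof}

We apply this to linear images of the function
\[
f(z)=\frac{(|z_2|^2+|z_3|^2)^2}{\|z\|_2^2}.
\]
For a standard Gaussian $g\in\HH^3$ and $Q>0$, set $\Psi(Q):=\E f(\sqrt Qg_1,g_2,g_3)$. With $\zeta=|g_2|^2+|g_3|^2$ and $\xi=\zeta/|g_1|^2$, we have
\begin{equation}\label{laplace}
\Psi(Q)=\E\frac{\zeta\xi}{Q+\xi}=\int_0^\infty e^{-tQ}p(t)\,dt,\qquad p(t):=\E\big[\zeta\xi e^{-\xi t}\big].
\end{equation}
The function $p$ is positive and decreasing, it depends only on $\HH$, and $\int_0^\infty p=\E\zeta=2$.

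\begin{lemma}\label{quad}
Let $d\ge20$. Every Hermitian matrix $H\succeq I$ satisfies
\[
\Big|\int\Psi(u^*Hu)\,d\nu(u)\Big|\le C\eps\,\Big(\frac{\Tr H}d\Big)^4 .
\]
\end{lemma}

\begin{proof}
Let $X=[H^{1/2}g,g',g'']\in\HH^{d\times3}$, where $g,g',g''$ are independent standard Gaussian vectors. Then $\E f(X^*u)=\Psi(u^*Hu)$ for $u\in\Sp$. Write $X=WS$ with $W^*W=I$ and $S=(X^*X)^{1/2}$. The derivatives of $f$ of order $j$ are homogeneous of degree $2-j$, so $\|f\circ S\|_{C^8}\le C\|S\|_2^8\|S^{-1}\|_2^6$. Lemma \ref{twosided} gives
\begin{equation}\label{cond}
\Big|\int\Psi(u^*Hu)\,d\nu\Big|\le\frac{C\eps}d\,\big(\E\|S\|_2^{16}\big)^{1/2}\big(\E\|S^{-1}\|_2^{12}\big)^{1/2}.
\end{equation}
Since $\E\|X\|_F^2\le3\Tr H$, the equivalence of Gaussian moments gives $\E\|S\|_2^{16}\le C(\Tr H)^8$.

Next, $\|S^{-1}\|_2^2\le\Tr (X^*X)^{-1}=\sum_{i=1}^3\Delta_i^{-2}$, where $\Delta_i$ is the distance from the $i$-th column of $X$ to the span of the other two. Each column has covariance at least $I$. Thus $\Delta_i^2$ stochastically dominates the squared norm of a standard Gaussian vector in $\HH^{d-2}$. For $d\ge20$ this yields $\E\|S^{-1}\|_2^{12}\le Cd^{-6}$. Substituting both estimates into \eqref{cond} proves the lemma.
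\end{proof}

The third lemma differentiates this estimate with respect to $H$. We use a differentiation formula whose remainder has a fixed sign, so that the remainder can itself be bounded by Lemma \ref{quad}.

\begin{lemma}\label{bernstein}
Let $d\ge20$, let $q\ge2$ be even and let $G\succeq0$. Then the matrix
\[
N_G:=\int\Psi'(2+u^*Gu)\Big(uu^*-\frac Id\Big)\,d\nu(u)
\]
satisfies $\sqrt d\,\|N_G\|_F\le Cq^3\eps\,(2+\Tr G/d)^4+Cq2^{-q}d^{-q/2}$.
\end{lemma}

\begin{proof}
Put $\tau=1/(4q)$ and $s_i=\frac\tau2\big(1-\cos\frac{i\pi}{q-1}\big)$ for $0\le i\le q-1$. Let $\lambda_i$ be the derivative at $s_0=0$ of the $i$-th Lagrange basis polynomial for these nodes. The $\lambda_i$ alternate in sign, and the Chebyshev polynomial $T_{q-1}(1-2s/\tau)$ equals $(-1)^i$ at $s_i$. Differentiating this polynomial at $0$ gives
\[
\sum_i|\lambda_i|=2(q-1)^2/\tau\le8q^3 .
\]
For smooth $h$, the interpolation error formula reads
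\[
h'(0)=\sum_i\lambda_ih(s_i)+\frac{h^{(q)}(\theta)}{q!}\prod_{i=1}^{q-1}(-s_i)\quad\text{for some }\theta\in[0,\tau].
\]
Take $h(s)=e^{-sy}$. As $q$ is even, we obtain
\[
r(y):=y+\sum_i\lambda_ie^{-s_iy}=\frac{y^qe^{-\theta y}}{q!}\prod_{i=1}^{q-1}s_i\ge0,\qquad y\in\R .
\]
By \eqref{laplace}, for $Q\ge2$ and $y\ge-1$,
\begin{equation}\label{diff}
y\Psi'(Q)=\sum_i\lambda_i\Psi(Q+s_iy)-E(Q,y),
\end{equation}
where $E(Q,y):=\int_0^\infty e^{-tQ}r(ty)p(t)\,dt$. Since $t^qe^{-t}\le q!$,
\begin{equation}\label{rem}
0\le E(Q,y)\le E(2,y)\le2\tau^{q-1}|y|^q .
\end{equation}

Now let $B\succeq0$ with $\|B\|_F\le\sqrt d$. Put $B_0=B-(\Tr B/d)I$ and $y(u)=u^*B_0u$. Then $\Tr B_0=0$, $B_0\succeq-I$ and $\|B_0\|_F\le\sqrt d$. Gaussian hypercontractivity bounds the $L^q$ norm of $g^*B_0g$ by $2q\|B_0\|_F$. Since $\E\|g\|_2^{2q}\ge d^q$, polar coordinates give $\|y\|_{L^q(\sigma)}\le2q/\sqrt d$. By \eqref{rem},
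\begin{equation}\label{remsigma}
\int E(2,y)\,d\sigma\le 8q\,2^{-q}d^{-q/2}=:\eta .
\end{equation}
Each matrix $2I+G+s_iB_0$ is at least $I$ and has trace $2d+\Tr G$. Writing $T=2+\Tr G/d$, we get from Lemma \ref{quad}
\begin{equation}\label{nodes}
\Big|\sum_i\lambda_i\int\Psi(2+u^*Gu+s_iy)\,d\nu\Big|\le Cq^3\eps T^4 .
\end{equation}

We integrate \eqref{diff} against $\nu$ twice. First take $Q=2$. The left side integrates to zero by isotropy, so \eqref{remsigma} and the case $G=0$ of \eqref{nodes} give
\[
\int E(2,y)\,d\mu\le\eta+Cq^3\eps .
\]
Next take $Q=2+u^*Gu$. By \eqref{rem} and \eqref{nodes},
\[
|\Tr(N_GB)|\le Cq^3\eps T^4+\int E(2,y)\,d(\mu+\sigma)\le Cq^3\eps T^4+2\eta .
\]
To conclude, choose $B$ of Frobenius norm $\sqrt d$ proportional to the positive part of $N_G$, and then to its negative part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moment}]
Let $g\in\HH^d$ be standard Gaussian, and put $Z_u=\frac b2|u^*g|^2$ and $G=\frac{bq}2gg^*$. Then $u^*Gu=qZ_u$ and $\E(2+\Tr G/d)^8\le Cq^8$. For $a,a'\ge0$, a Gaussian integral gives
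\begin{align*}
\E e^{-aZ_u-a'Z_v}&=\big((1+a)(1+a')-aa'|u^*v|^2\big)^{-b/2}\\
&=\sum_{l\ge0}\binom{l+b/2-1}l\,\chi_l(a)\chi_l(a')\,|u^*v|^{2l},
\end{align*}
where $\chi_l(a)=a^l(1+a)^{-l-b/2}$. By \eqref{laplace}, for $j\in\{0,1\}$,
\[
\E\,\Psi^{(j)}(2+qZ_u)\Psi^{(j)}(2+qZ_v)=\sum_{l\ge0}c_{j,l}|u^*v|^{2l},
\]
where
\[
c_{j,l}=\binom{l+b/2-1}l\Big(\int_0^\infty\chi_l(qt)\,t^je^{-2t}p(t)\,dt\Big)^2\ge0 .
\]
For $1\le t\le2$ we have $\chi_q(qt)\ge e^{-1}(3q)^{-b/2}$. Hence $c_{j,q}\ge cq^{b/2-1}q^{-b}\ge cq^{-2}$. For any continuous matrix-valued function $\Theta$ on $\Sp$, it follows that
\begin{align*}
\E\Big\|\int\Psi^{(j)}(2+u^*Gu)\Theta(u)\,d\nu\Big\|_F^2&=\sum_{l\ge0}c_{j,l}\Big\|\int(uu^*)^{\otimes l}\otimes\Theta(u)\,d\nu\Big\|_F^2\\
&\ge cq^{-2}\Big\|\int(uu^*)^{\otimes q}\otimes\Theta(u)\,d\nu\Big\|_F^2 .
\end{align*}
With $j=0$ and $\Theta=1$, Lemma \ref{quad} gives $\|M_q\|_F\le Cq^5\eps$. With $j=1$ and $\Theta=uu^*-I/d$, Lemma \ref{bernstein} gives
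\[
\sqrt d\,\big\|M_{q+1}-M_q\otimes(I/d)\big\|_F\le Cq^8\eps+Cq^22^{-q}d^{-q/2}.
\]
Since $\|I/d\|_F=d^{-1/2}$, the theorem follows from the triangle inequality.
\end{proof}

\section{Frames from random cubature: Proof of Theorem \ref{main}(ii)}\label{sec:upper}

To improve on Gaussian frames, we choose random directions and then adjust the lengths so that all harmonics of low degree are integrated exactly.

\begin{theorem}\label{cubature}
If $k\ge1$ and $m\ge(\dim\Pi_k)^{10}$, then $\eps_{m,d}\le Ck^{-1/4}\sqrt{d/m}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Let $t=\max\{\log m/(20\log d),\ m^{1/(20d)}\}$, so that $\kappa\le20t^{21}$. If $t<2$, then $\kappa$ is bounded and Lemma \ref{gauss} applies. Otherwise take $k=\lfloor t\rfloor-1\ge t/3$. By \eqref{dim}, $(\dim\Pi_k)^{10}\le m$. Theorem \ref{cubature} and \eqref{reduce} give the result.
\end{proof}

\subsection{Proof of Theorem \ref{cubature}}
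Write $N=\dim\Pi_k$. Then $N\ge\max\{d,k,3\}$ and $\sqrt m\ge N^5$. Let $\mathbf Y=(Y_1,\ldots,Y_N)^T$ be an orthonormal basis of $\Pi_k$ with $Y_1=1$. For an orthonormal pair $\theta=(x,y)$, put $f_\theta(u)=d|u^*x||u^*y|$, and let $r_\theta$ be $f_\theta$ minus its orthogonal projection onto $\Pi_k$. Let $\widehat\sigma$ be the empirical measure of $m$ independent samples from $\sigma$.

\begin{lemma}\label{chain}
The variables $Z_i:=\sup_\theta|\int Y_ir_\theta\,d\widehat\sigma|$ satisfy
\[
\E Z_i\le C\|Y_i\|_{L^\infty}\,k^{-1/4}\sqrt{d/m}.
\]
\end{lemma}

\begin{proof}
We have $|\nabla f_\theta|\le d(|u^*x|+|u^*y|)$ almost everywhere, so $\|\nabla f_\theta\|_{L^2}^2\le4d$. The Laplace eigenvalues on $\mathcal H_l$, $l>k$, are at least $2kd$. Hence $\|r_\theta\|_{L^2}^2\le2/k$.

Let $\delta$ be the Euclidean distance between $\theta$ and $\theta'$. Since $\int|u_1|^4\,d\sigma\le3/d^2$, we have $\|f_\theta-f_{\theta'}\|_{L^2}\le C\delta$. Also $\|f_\theta-f_{\theta'}\|_{L^\infty}\le Cd\delta$. Using \eqref{nik}, we obtain $\|r_\theta\|_{L^\infty}\le CN$ and
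\[
\|r_\theta-r_{\theta'}\|_{L^2}\le C\min\{k^{-1/2},\delta\}\le Ck^{-1/4}\delta^{1/2},\qquad\|r_\theta-r_{\theta'}\|_{L^\infty}\le CN\delta .
\]
Each function $Y_ir_\theta$ has mean zero under $\sigma$. The set of orthonormal pairs has a $2^{-j}$-net with at most $e^{Cdj}$ elements for each $j\ge1$. Chaining along these nets with Bernstein's inequality gives
\[
\E Z_i\le C\|Y_i\|_{L^\infty}\sum_{j\ge1}\Big(k^{-1/4}2^{-j/2}\sqrt{\frac{dj}m}+N2^{-j}\frac{dj}m\Big).
\]
Since $Nd/m\le k^{-1/4}\sqrt{d/m}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubature}]
Let $\Gamma=\int\mathbf Y\mathbf Y^T\,d\widehat\sigma$ and $Z=Z_1+4Nm^{-1/2}\sum_iZ_i$. Since $\|\mathbf Y\|_2^2\equiv N$, we have $\E\|\Gamma-I\|_F^2\le N^2/m$. By Lemma \ref{chain}, $\E Z\le Ck^{-1/4}\sqrt{d/m}$. By Markov's inequality we may fix a sample with
\[
\|\Gamma-I\|_F\le2N/\sqrt m\le1/2\quad\text{and}\quad Z\le2\,\E Z .
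\]
The vector $v=\Gamma^{-1}e_1-e_1$ then has $\|v\|_2\le4N/\sqrt m$, so $|v^T\mathbf Y|\le1$. Therefore $\mu=(1+v^T\mathbf Y)\,\widehat\sigma$ is a nonnegative measure on at most $m$ points, and $\int\mathbf Y\,d\mu=\Gamma(e_1+v)=e_1$. Thus $\mu$ agrees with $\sigma$ on $\Pi_k$; in particular, it is an isotropic probability measure. For every $\theta$,
\[
\int f_\theta\,d(\mu-\sigma)=\int r_\theta\,(1+v^T\mathbf Y)\,d\widehat\sigma\le Z .
\]
Hence $\eps(\mu)\le Ck^{-1/4}\sqrt{d/m}$.
\end{proof}

\section{Optimal frames in a fixed dimension: Proof of Theorem \ref{fixed}}

By \eqref{reduce}, it is enough to prove the stated bounds for $\eps_{m,d}$.

\subsection{The lower bounds}
We use a standard dimension count.

\begin{lemma}\label{fool}
For any $m$ points of $\Sp$ there are $k\le C_dm^{1/n}$ and $\psi\in\Pi_k$ such that $\psi$ vanishes at these points, $0\le\psi\le1$ and $\int\psi\,d\sigma\ge1/2$.
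\end{lemma}

\begin{proof}
By \eqref{dim}, there is an even $k\le C_dm^{1/n}$ with $N:=\dim\Pi_{k/2}\ge2m$. The functions in $\Pi_{k/2}$ that vanish at the given points form a space of dimension at least $N/2$. Take an orthonormal basis $(p_i)$ of this space and set $\psi=N^{-1}\sum_ip_i^2$.
\end{proof}

Let $\mu$ be isotropic and supported on at most $m$ points. As before, write $\nu=\mu-\sigma$ and $\eps=\eps(\mu)$.

\begin{proof}[Proof of the lower bound in {\rm(ii)}]
Lemma \ref{fool}, applied to the support of $\mu$, gives $k\le C_dm^{1/n}$ with
\begin{equation}\label{mass}
\sum_{l=1}^k\|\nu_l\|_{L^2}^2\ge\Big|\int\psi\,d\nu\Big|^2\ge\frac14 .
\end{equation}
Let $F$ and $F_l$ be as in Lemma \ref{schur}, and set $P=\sum_{l\le k}F_l$. Note that $F\le\eps/d\le\eps$.

Let $\mathcal G_2$ act on the first two coordinates, and fix $R\in\mathcal G_d$. The function $\phi$, and hence each $\phi_l$, is unchanged by diagonal elements of $\mathcal G_d$. So for $V\in\mathcal G_2$ the values $F(RV)$ and $P(RV)$ are invariant functions of the unit vector $v=Ve_1\in\HH^2$.

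The mean of the first function is
\[
\frac{\gamma_0}2\int\big(|u^*Re_1|^2+|u^*Re_2|^2\big)\,d\nu=0,
\]
so its $L^1$ norm is at most $2\eps$. Taking $Ve_2=(-\bar v_2,\bar v_1)^T$ shows that the second function is a polynomial in $v,\bar v$ of degree at most $2k$. It therefore lies in the space $\Pi_k$ for $\HH^2$, whose dimension is at most $(2k+1)^b$. By \eqref{nik},
\[
\int_{\mathcal G_2}F(RV)P(RV)\,dV\le2\eps\,(2k+1)^{b/2}\Big(\int_{\mathcal G_2}P(RV)^2\,dV\Big)^{1/2}.
\]
Averaging over $R$ and using $\langle F,P\rangle=\|P\|_{L^2}^2$, we get $\|P\|_{L^2}^2\le C\eps^2k^b$.

On the other hand, Lemmas \ref{schur} and \ref{coef} and \eqref{mass} give $\|P\|_{L^2}^2\ge c_dk^{-(n-1)-(b+3)}$. Hence
\[
\eps\ge c_dk^{-n/2-b-1}\ge c_dm^{-1/2-(b+1)/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in {\rm(i)}]
The Hopf map $h:\Sp\to S^2\subset\R^3$ satisfies $|u^*x|^2=(1+h(u)\cdot h(x))/2$. It sends $\sigma$ to the uniform measure and identifies $\Pi_k$ with the polynomials of degree at most $k$ on $S^2$. Regarding $\nu$ as a measure on $S^2$, we have
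\[
F(\xi):=\int\sqrt{1-(\xi\cdot z)^2}\,d\nu(z)\le\eps,\qquad\xi\in S^2 .
\]
Again $F$ has mean zero, so $\|F\|_{L^1}\le2\eps$.

The kernel above is $\pi/2$ times the Funk transform of $|\xi\cdot z|$. On harmonics of even degree $l$, the Funk transform has multiplier $P_l(0)$, where $P_l$ is the Legendre polynomial, and the kernel $|\xi\cdot z|$ has multiplier $-P_l(0)/((l-1)(l+2))$. So our kernel has multiplier $1/a(l)$, where
\[
a(t)=-2(t-1)(t+2)\,\frac{\Gamma(t/2+1)^2}{\Gamma(t/2+1/2)^2}.
\]
Stirling's formula gives $|a^{(j)}(t)|\le C(1+t)^{3-j}$ for $t\ge0$ and $j\le2$.

Apply Lemma \ref{fool} to the atoms of $\mu$ and their antipodes on $S^2$, and replace $\psi$ by its even part. Then $k\le C\sqrt m$. With $\chi=\sum_la(l)\psi_l$ we have
\[
\frac12\le\Big|\int\psi\,d\nu\Big|=|\langle F,\chi\rangle|\le2\eps\|\chi\|_{L^\infty}.
\]
Fix a smooth function $\eta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\alpha_l=a(l)\eta(l/k)$. Summing by parts twice,
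\[
\chi=\sum_{l\le2k}(\alpha_l-2\alpha_{l+1}+\alpha_{l+2})(l+1)\,\mathcal F_l\psi,
\]
where $\mathcal F_l$ is the $l$-th Ces\`aro mean of order one. These means are uniformly bounded operators on $C(S^2)$ \cite[Section 2.4]{DX}, and the second differences are $O(k)$. Thus $\|\chi\|_{L^\infty}\le Ck^3$, and $\eps\ge cm^{-3/2}$.
\end{proof}

\subsection{The upper bounds}
\begin{proof}[Proof of the upper bounds in {\rm(i)} and {\rm(ii)}]
We may assume that $m$ is large in terms of $d$. We work on the projective space of $\HH^d$, which has real dimension $n$, with the metric $\dist$. A maximal $\delta$-separated set gives a partition into at most $C_d\delta^{-n}$ cells. Each cell $\Omega$ lies within distance $\delta$ of a point $u_\Omega$, and $\sigma(\Omega)\le C_d\delta^n$.

The nonnegative measures on $\overline\Omega$ that agree with $\sigma|_\Omega$ on $\Pi_3$ form a compact convex set. Its extreme points are supported on at most $\dim\Pi_3$ points. By Choquet's theorem, there is a random extreme point $\mu_\Omega$ with mean $\sigma|_\Omega$. Choose these independently and put $\mu=\sum_\Omega\mu_\Omega$. Then $\mu$ is isotropic. It has at most $m$ atoms if $\delta=C_dm^{-1/n}$ with $C_d$ large enough.

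Fix an orthonormal pair $x,y$. Put $f(u)=|u^*x||u^*y|$ and $r(u)=\min\{|u^*x|,|u^*y|\}$. If $r(u_\Omega)<4\delta$, then $0\le f\le5\delta$ on $\overline\Omega$. Otherwise write
\[
f=f(u_\Omega)\sqrt{(1+s)(1+t)},\qquad s=\frac{|u^*x|^2}{|u_\Omega^*x|^2}-1,\quad t=\frac{|u^*y|^2}{|u_\Omega^*y|^2}-1 .
\]
On $\overline\Omega$ we have $|s|,|t|\le3\delta/r(u_\Omega)\le3/4$. The cubic Taylor polynomial in $(s,t)$ belongs to $\Pi_3$ and approximates $f$ there within $C\delta^4/r(u_\Omega)^3$. Since $r$ is $1$-Lipschitz, in both cases
\[
\Big|\int f\,d(\mu_\Omega-\sigma|_\Omega)\Big|\le e_\Omega:=C\delta\int_\Omega(1+r/\delta)^{-3}\,d\sigma .
\]
We have $\sigma\{r\le\rho\}\le C_d\rho^b$ for all $\rho>0$, and $b<3$. Therefore
\[
\sum_\Omega e_\Omega\le C_d\delta^{b+1},\qquad\max_\Omega e_\Omega\le C_d\delta^{n+1},\qquad\sum_\Omega e_\Omega^2\le C_d\delta^{n+b+2}.
\]

In $\C^2$ we have $b=n=2$, and the first estimate already gives $\eps(\mu)\le Cm^{-3/2}$. For $d\ge3$, apply Hoeffding's inequality at each element of an $m^{-2}$-net of orthonormal pairs. Such a net has at most $m^{C_d}$ elements, and $f$ is Lipschitz in $(x,y)$. Hence, with positive probability,
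\[
\eps(\mu)\le C_d\delta^{(n+b+2)/2}\sqrt{\log m}+C_dm^{-2}\le C_dm^{-\frac12-\frac{b+2}{2n}}\sqrt{\log m}.\qedhere
\]
\end{proof}

\section{Discussion and Future Work}
We have found the order of $\beta_{m,d}-\beta_0$ over both fields when $C_0d\le m\le d^K$, and in $\C^2$ for all large $m$. In the remaining range with $m\ge C_0d$, our bounds differ by a power of $\kappa$. In particular, the exact exponent for fixed $d\ge3$ is still open, and we do not know whether either endpoint in Table \ref{tab} is correct. Our estimates also do not describe the growth of $\beta_{m,d}$ near the injectivity threshold.

It is conjectured in \cite[Conjecture 1.2]{XXZ} that every optimal frame in $\R^d$ with $m\ge2d-1$ is tight. We do not settle this. However, Lemma \ref{gauss}(i) and Theorem \ref{main}(ii) give an approximate version over both fields: for $m\ge C_0d$, every optimal frame satisfies
\[
\frac{\lambda_{\min}(A^*A)}{\lambda_{\max}(A^*A)}\ge1-C\kappa^{-1/84}\sqrt{\frac dm}.
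\]

\end{document}
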